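\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf R}
\newcommand{\uR}{\underline{\mathbf R}}
\newcommand{\BB}{\mathbf B}
\newcommand{\EE}{\mathbf E}
\newcommand{\SSS}{\mathbf S}
\newcommand{\mO}{\mathbf{mO}}
\newcommand{\MO}{\mathbf{MO}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
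\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\OrbSp}{\mathrm{OrbSp}}
\newcommand{\RepOrbSp}{\mathrm{RepOrbSp}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\fr}{\mathrm{fr}}

\begin{document}

\title{Duality and orbifold bordism via a symmetric pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Pardon's theorems that the representable homotopy category of finite orbispectra has a duality involution, and that this involution identifies the theories defined by the global Thom spectra $\SSS$, $\mO$, $\MO$ with framed, ordinary, and derived orbifold bordism.
Both come from one Poincar\'e duality statement, which is proved with a tubular neighborhood.
The dual of an orbispectrum is defined as the object representing a symmetric bordism pairing.
Functoriality and involutivity of duality, and naturality of the Pontryagin--Thom map, then follow from Yoneda's lemma.
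\end{abstract}

\section{Introduction}

The theorem of Pontryagin and Thom \cite{pontryagin,thom} turns bordism of manifolds into stable homotopy theory, and Atiyah's formula for the dual of a manifold \cite{atiyah} lets one read it as a form of Poincar\'e duality.
Analogues for compact group actions go back to \cite{wasserman,tomdieck,brockerhook}; see also \cite[\S 6]{schwede}.
Pardon \cite{pardon} has extended both statements to orbifolds.
His category $\RepOrbSp^f$ of finite orbispectra carries a duality involution $D$, and through $D$ the global Thom spectra compute orbifold bordism.

This paper gives a simpler proof of these results.
The idea is to avoid constructing $D$ on morphisms.
We write down a bordism pairing $\langle W,Z\rangle$ which is visibly symmetric, and we let $DW$ be the object representing $\langle W,-\rangle$.
A single geometric argument gives both representability and the three Pontryagin--Thom isomorphisms.
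The smallest example already shows what is gained.

\begin{example}
The closed zero-dimensional orbifold $\BB G$ is self-dual.
For $H\leq G$, the dual of the covering $\BB H\to\BB G$ is the transfer.
To write the transfer as a stable map one has to embed $G/H$ in a representation and collapse, and then keep track of this choice.
In $\langle\BB G,\BB H\rangle$, the covering and the transfer are one and the same element $\BB G\leftarrow\BB H\to\BB H$, read in opposite directions.
\end{example}

\subsection{Duality}

An \emph{orbifold pair} $(X,A)$ is a compact orbifold with boundary $X$ together with a compact codimension zero suborbifold with boundary $A\subseteq\partial X$.
We write $A':=\partial X-A^\circ$ and regard $X$ as having a corner along $\partial A$.
An \emph{embedding} $(X,A)\hookrightarrow(Y,B)$ presents $X$ as a suborbifold of $Y$ which meets $\partial Y$ transversely and exactly in $A$, with $A^\circ\subseteq B^\circ$.
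It has a normal bundle $\nu$ and a collapse map $(Y,B')\to(X,A')^\nu$.

\begin{theorem}[{\cite[Theorem 1.3]{pardon}}]\label{duality}
There is a contravariant involution $D$ of $\RepOrbSp^f$ which preserves cofiber sequences and has the following properties.
\begin{enumerate}
\item $D((X,A)^{-\xi})=(X,A')^{\xi-TX}$ for every orbifold pair $(X,A)$ and vector bundle $\xi$ on $X$.
\item The dual of an embedding $(X,A)\hookrightarrow(Y,B)$ is its collapse map, desuspended by $TY$.
\end{enumerate}
\end{theorem}

For $W=(X,A)^{-\xi}$ and $Z=(Y,B)^{-\zeta}$, the pairing $\langle W,Z\rangle$ is the bordism group of compact derived orbifolds $C$ with representable maps $f:C\to X$ and $g:C\to Y$, with $\partial C\subseteq f^{-1}(A)\cup g^{-1}(B)$, and with a stable isomorphism $TC\cong f^*\xi+g^*\zeta$.
The next statement determines $D$ up to canonical isomorphism.
For Pardon it is a final application, and for us it is the definition of $D$.

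\begin{theorem}[{\cite[Theorem 1.7]{pardon}}]\label{pairing}
There is a bijection $\Hom(DW,Z)=\langle W,Z\rangle$ natural in $W,Z\in\RepOrbSp^f$.
\end{theorem}

\subsection{Pontryagin--Thom isomorphism}

A global spectrum $\EE$ defines a cohomology theory on finite orbispectra, and one sets $\EE_*(W):=\EE^{-*}(DW)$.

\begin{theorem}[{\cite[Theorem 1.4]{pardon}}]\label{pt}
As functors on $\RepOrbSp^f$, we have
\begin{equation}
\SSS_*\cong\Omega^\fr_*,\qquad\mO_*\cong\Omega_*,\qquad\MO_*\cong\Omega^\der_*.
\end{equation}
On a finite orbi-CW-pair, $\Omega_*$ is bordism of ordinary compact orbifolds.
\end{theorem}

\subsection{Earlier work}

In \cite{pardon}, the dual of a morphism is defined by replacing the morphism with an embedding.
To do this for desuspended objects, the category is first described by a calculus of fractions, and then as a direct limit over vector bundles on approximations to the terminal orbispace $R(*)$.
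Compatibility of $D$ with composition and localization, the identity $D^2=\id$, and naturality of the Pontryagin--Thom map are then checked geometrically.
The bijectivity argument is given for $\SSS$ and adapted twice more.

Here we need neither $R(*)$ nor the calculus of fractions, the checks just listed become formal, and there is one bijectivity argument (Proposition \ref{flat}).
We also never glue derived bordisms, and the Thom isomorphism for bordism is an output.
We use the definitions of \cite{pardon} but none of its results.
Our inputs are classical equivariant differential topology and the existence of enough vector bundles \cite{enough}, on which Pardon's definitions and proofs also rest.

Several ingredients are borrowed.
Pardon remarks in \cite[\S 7]{pardon} that duality is evident once morphisms have been described by bordism; we reverse the logical order so as to exploit this.
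Stabilizing a derived orbifold until it is open in a vector bundle is the main step of his surjectivity proofs.
The same move, with noncompact domains and support conditions like ours, is the reduction to `special correspondences' of Emerson--Meyer \cite{emersonmeyer}, who build on Connes--Skandalis \cite{connesskandalis} and Jakob \cite{jakob}.
Lemma \ref{wass} is a variant of Wasserman's transversality theorem \cite{wasserman} in the form given to it in \cite[\S 5.4]{pardon}; we replace an equality of normal derivatives by an open condition.
Higher categorical treatments of related orbispectra and Thom spectra, which we do not use, are given by Cnossen \cite{cnossen} and Brink--Lenz \cite{brinklenz}.

\section{Orbispaces and orbispectra}

\subsection{Conventions}

All maps and homotopies of orbispaces are representable, that is, injective on isotropy groups.
Orbifolds are smooth, need not be effective, and have no boundary unless we say so.
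We choose inner products, splittings, and smooth structures on vector bundles without comment, and we use a homotopy of maps to identify the pullbacks of a bundle along its two ends.
Any two such choices are joined by a one-parameter family.
Pullbacks are often left out of the notation.
A stable isomorphism $F-E\cong F_1-E_1$ is a homotopy class of isomorphisms $F\oplus E_1\oplus V\cong F_1\oplus E\oplus V$, in the direct limit over all vector bundles $V$.

\subsection{Enough vector bundles}

\begin{theorem}[{\cite[Theorem 1.1]{enough}}]\label{enough}
Every compact orbispace $X$ carries a complex vector bundle $R$ whose fibers are nonzero multiples of the regular representations of the isotropy groups.
\end{theorem}

We use this in two ways.
First, let $C\to X$ be a map and $F$ a vector bundle on $C$.
Then $F$ embeds locally in a sum of copies of $R$, so by a partition of unity it does so near any compact subset of $C$.
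Two embeddings $F\hookrightarrow V$ become homotopic in $V\oplus V$, since both are linearly homotopic to an embedding in the second summand.
In particular, the category $\Vect(X)$ of vector bundles and homotopy classes of embeddings is filtered.

Second, $X=P/G$, where $P$ is the frame bundle of $R$ and $G=U(n)$.
If $X$ is a finite orbi-CW-complex then $P$ is a finite $G$-CW-complex, and if $X$ is an orbifold then $P$ is a $G$-manifold.
We may therefore use equivariant smooth approximation, collars, and existence and uniqueness up to isotopy of tubular neighborhoods \cite[Chapter VI]{bredon}.
We also use the Mostow--Palais theorem that a compact invariant subset of a $G$-manifold has a neighborhood which embeds equivariantly in a representation (\emph{loc.\ cit.}), and Illman's theorem that a compact $G$-manifold with boundary is a finite $G$-CW-complex \cite{illman}.

\subsection{Finite orbispectra}

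A \emph{finite pair} is a compact cofibered pair $(X,A)$ which is homotopy equivalent to a finite orbi-CW-pair.
Allowing these as objects changes the categories below only by an equivalence.
Orbifold pairs are finite by Illman's theorem.
For each finite pair we fix a homotopy $\rho_t$ rel $A$ from the identity of $X$ to a map $\rho$ which sends a neighborhood of $A$ into $A$.

The category $\Rel$ (called $\mathrm{RepOrbSpc}_*^{f,-\Vect}$ in \cite{pardon}) has objects $(X,A)^{-\xi}$, where $(X,A)$ is a finite pair and $\xi$ is a vector bundle on $X$.
Its morphisms $(X,A)^{-\xi}\to(X_1,A_1)^{-\xi_1}$ are homotopy classes of \emph{relative maps}.
A relative map consists of a closed set $A^+\supseteq A$, an open set $U$ with $X=U\cup(A^+)^\circ$, a map $\varphi:U\to X_1$, a splitting $\xi|_U=\varphi^*\xi_1\oplus Q$, and a section $\sigma$ of $Q$, such that for some $\varepsilon>0$
\begin{equation}\label{eps}
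U\cap A^+\subseteq\varphi^{-1}(A_1)\cup\{|\sigma|\geq\varepsilon\}.
\end{equation}
One composes relative maps by composing the maps and taking the direct sum of the sections.

Excision holds in $\Rel$.
Namely, let $X=X_1\cup X_2$ be a closed cover with $(X_2,X_1\cap X_2)$ cofibered.
The map which is the identity on $X_1$ and $\rho$ on $X_2$ restricts near $X_1$ to an inverse of $(X_1,X_1\cap X_2)\to(X,X_2)$.

For a vector bundle $V$ on $X$, the pair $(X,A)^V$ is the disk bundle relative to the union of the sphere bundle and the part over $A$.
For $W=(X,A)^{-\xi}$, put $W^{(V)}:=((X,A)^V)^{-V\oplus\xi}$.
The projection and the tautological section of $V$ define the \emph{Thom map} $t_V:W^{(V)}\to W$.
The category $\RepOrbSp^f$ is the localization of $\Rel$ at the Thom maps, and $\Hom$ always refers to it.
The symbol $(X,A)^{V-\xi}$ means $((X,A)^V)^{-\xi}$.
A \emph{cofiber sequence} is a sequence isomorphic to
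\begin{equation}\label{cofiber}
(Y,A\cap Y)^{-\xi}\to(X,A)^{-\xi}\to(X,A\cup Y)^{-\xi}
\end{equation}
for subcomplexes $A$ and $Y$ of a finite orbi-CW-complex $X$.

\subsection{Orbifold models}

\begin{lemma}\label{model}
Let $A\subseteq A_1\subseteq X$ be finite orbi-CW-complexes and $\xi$ a vector bundle on $X$.
This triple is homotopy equivalent to a triple $M_0\subseteq M_1\subseteq M_2$ of compact orbifolds with boundary of equal dimension, each in the interior of the next, such that $\xi$ is a summand of $TM_2$.
\end{lemma}

\begin{proof}
Write $X=P/G$, and attach the cells of $P$ one at a time, beginning with those over $A$ and then those over $A_1$.
Suppose that the cells so far are modelled by a compact invariant codimension zero submanifold $M$ of a representation $V$, with finite stabilizers.
The attaching map of the next cell $D^k\times G/H$ may be taken to be a smooth map $a:S^{k-1}\to(M^\circ)^H$, and we extend it smoothly to $a:D^k\to V^H$.
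Choose a representation $V_1$ containing a unit vector $w$ with stabilizer $H$.
Then
\begin{equation}
(x,gH)\mapsto(ga(x),\,gw,\,x,\,1-|x|^2)\in V\times V_1\times\RR^k\times\RR
\end{equation}
embeds the cell.
The image meets $M\times\Delta\times[-1,0]$, where $\Delta\subseteq V_1\times\RR^k$ is the disk of radius $2$, exactly along its boundary, and it meets the interior of the top face transversely there.
Adding a thin tubular neighborhood of the cell and rounding corners gives the next model.

The models at the earlier stages, multiplied by the disks introduced later, are nested.
Divide by $G$, pass to disk bundles of $\xi$, round corners, and shrink the smaller two models along collars.
\end{proof}

\begin{definition}
Let $(X,A)$ be an orbifold pair with a splitting $TX=\xi\oplus\xi'$.
We call the objects $W=(X,A)^{-\xi}$ and $W'=(X,A')^{-\xi'}$ \emph{complementary}.
\end{definition}

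This relation is symmetric.
By Lemma \ref{model} and excision, every object of $\Rel$ is isomorphic to one of the form $(M_2-M_0^\circ,\partial M_0)^{-\xi}$, which has a complement.

\section{Cycles and cocycles}

\subsection{Definitions}

We consider four kinds $\fS$ of \emph{structure} $\theta$ on a stable vector bundle $\alpha$ over an orbispace $C$.
\begin{itemize}
\item $\fS=\fr$: a stable isomorphism $\alpha\cong0$.
\item $\fS=\cst$: a vector bundle $F$ of some rank $k$ and a stable isomorphism $\alpha\cong F-\uR^k$, up to replacing $F$ by $F\oplus\uR$.
\item $\fS=\der$: the condition that $\alpha$ have rank zero.
\item $\fS=Z$, for an object $Z=(Y,B)^{-\zeta}$: a map $g:C\to Y$ and a stable isomorphism $\alpha\cong g^*\zeta$.
\end{itemize}
An $\fS[n]$-structure on $\alpha$ is an $\fS$-structure on $\alpha-\uR^n$.
We let $|\theta|\subseteq C$ be the closure of $g^{-1}(Y-B)$ in the last case and all of $C$ in the others.
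Structures can be pulled back along maps and carried along stable isomorphisms.
In this section $\fS$ is any of these kinds, shifted or not.

A \emph{chart} $(C,E,s)$ is an orbispace with a vector bundle and a continuous section.
Its \emph{stabilization} by a vector bundle $F$ on $C$ is the chart $(F,E\oplus F,s\oplus\id_F)$, whose domain is the total space of $F$.

\begin{definition}
Let $W=(X,A)^{-\xi}$, where for this definition $(X,A)$ may be any pair of orbispaces.
A \emph{cycle} on $W$ is a chart $(C,E,s)$ with $C$ an orbifold, a map $f:C\to X$, and an $\fS$-structure $\theta$ on $TC-E-f^*\xi$, such that the \emph{support}
\begin{equation}
s^{-1}(0)\cap\overline{f^{-1}(X-A)}\cap|\theta|
\end{equation}
is compact.
A \emph{homotopy} of cycles is the same data, again with compact support, on an orbifold with a submersion to $[0,1]$ whose boundary is the two end fibers; the vertical tangent bundle replaces $TC$.
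The set of cycles modulo homotopy and stabilization is $h_\fS(W)$.
\end{definition}

\begin{definition}
A \emph{cocycle} on $W=(X,A)^{-\xi}$ is a vector bundle $V$ over an open subset of $X-A$, a chart $(C,E,s)$ with $C$ open in the total space of $V$, and an $\fS$-structure $\theta$ on $V+\xi-E$, such that the \emph{support} $s^{-1}(0)\cap|\theta|$ is compact.
A \emph{homotopy} is a cocycle on $W\times[0,1]$.
The set of cocycles modulo homotopy and stabilization by bundles from the base of $V$ is $h^\fS(W)$.
\end{definition}

Restriction to an open neighborhood $C_1$ of the support is a homotopy, with domain $(C\times[0,1))\cup(C_1\times[0,1])$.
Every construction therefore needs to be made only near the support, and we shrink domains without comment.
Homotopies may be reparameterized to be stationary near their ends.
A perturbation of $s$ which is \emph{fine}, meaning small in the strong $C^0$ topology, keeps the support compact along the linear homotopy.

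We define $\langle W,Z\rangle:=h_Z(W)$; Lemma \ref{cut} will match this with the description in the introduction.
A cycle here is a tuple $(C,E,s,f,g)$ with a stable isomorphism $TC-E\cong f^*\xi+g^*\zeta$, and the support condition treats $f$ and $g$ alike.
Hence
\begin{equation}\label{symmetry}
\langle W,Z\rangle=\langle Z,W\rangle.
\end{equation}

\subsection{Functoriality and cap product}\label{functoriality}

Let $\varphi:W\to W_1$ be a relative map, with notation as in \eqref{eps}.
It sends a cycle on $W$ to the cycle
\begin{equation}\label{push}
(f^{-1}(U),\,E\oplus Q,\,s\oplus\sigma,\,\varphi f,\,\theta)
\end{equation}
on $W_1$; the stable bundle carrying $\theta$ is unchanged.
By \eqref{eps}, the new support misses the interior of $f^{-1}(A^+)$.
It is thus a closed subset of the part of the old support over $X-(A^+)^\circ\subseteq U$, so it is compact.
Similarly, a cocycle on $W_1$ gives one on $W$ by pulling back to $U-A$ and adding $(Q,\sigma)$.
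Its support is compact because it lies over $X-A^+$, again by \eqref{eps}.

These operations apply to families and commute with stabilization.
So $h_\fS$ is a covariant and $h^\fS$ a contravariant functor on $\Rel$, and $h_\fS$ is also a homotopy invariant functor of arbitrary pairs.
Formula \eqref{push} with $g$ in place of $f$ makes $h_Z(W)$ and $h^Z(W)$ functors of $Z\in\Rel$, compatibly with \eqref{symmetry}.

For $Z=(Y,B)^{-\zeta}$, let $1_Z\in h^Z(Z)$ be the cocycle with $V=E=0$, $C=Y-B$, and $g=\rho$.
We define a \emph{cap product}
\begin{equation}
\cap:\langle W,Z\rangle\times h^\fS(Z)\to h_\fS(W).
\end{equation}
For $b=(C,E,s,f,g)$ and $x=(V,C_1,E_1,s_1,\theta)$, the cycle $b\cap x$ has domain $C\times_YC_1$, which is open in $g^*V$ and hence an orbifold.
Its section is $s\oplus s_1$ and its map to $X$ is $f$.
Its structure is $\theta$, through the stable isomorphism
\begin{equation}
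(TC+V)-(E+E_1)-\xi\cong V+\zeta-E_1.
\end{equation}
Its support is closed in the fiber product of the two supports, so is compact.
A homotopy or stabilization of either factor induces one of $b\cap x$.
For relative maps $\varphi$, $\psi$, $\chi$ we have
\begin{equation}\label{cap}
\varphi_*(b\cap x)=\varphi_*b\cap x,\qquad
\psi_*b\cap x=b\cap\psi^*x,\qquad
\chi_*(b\cap x)=b\cap\chi_*x,\qquad
b\cap1_Z=b.
\end{equation}
Here $\varphi$ acts on $W$, $\psi$ acts on $Z$, and $\chi$ acts on $\fS$ when $\fS$ is an object of $\Rel$.
In the first three identities the two sides are the same cycle up to restriction.
The last one follows from the homotopy $\rho_tg$.

\subsection{Poincar\'e duality}

Let $O$ be the interior of a compact orbifold with boundary, let $L\subseteq O$ be closed, and let $\xi$ be a vector bundle on $O$.
Call a cycle on $(O,O-L)^{-\xi}$ \emph{flat} iff its domain is open in a smooth vector bundle $\pi:V\to O_1$, with $O_1\subseteq O$ open, and $f=\pi$.
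Flat homotopies are defined in the same way over $O\times[0,1]$, and a flat stabilization is one by a bundle from $O_1$.
Let $h^\flat$ be the set of flat cycles modulo these two moves.

\begin{proposition}\label{flat}
The map $h^\flat\to h_\fS((O,O-L)^{-\xi})$ is a bijection.
\end{proposition}

\begin{proof}
The support of a cycle is $s^{-1}(0)\cap f^{-1}(L)\cap|\theta|$, and $O-L$ is open, so fine perturbations of $f$ keep the support compact.
By smooth approximation, applied to cycles and to homotopies rel ends, we may assume throughout that $f$ is smooth.

A \emph{tube} for a cycle $c$ consists of a vector bundle $\nu$ on $C$ and a smooth open embedding $j$, of a neighborhood of the support in $\nu$, into a bundle $V$ as above, such that $\pi j=f$ on the zero section.
Tubes exist.
Indeed, write $O=P/G$, so that $C=N/G$ and $f$ comes from an equivariant map $N\to P$.
Embedding $N$ in a representation near the support lifts $f$ to an embedding $e:C\to V$, and we take a tubular neighborhood of $e$.

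Given a tube, stabilize $c$ by $\nu$ and deform the map to $O$ from $f\circ\pr$ to $\pi j$ through the maps $v\mapsto\pi j(tv)$.
This deformation is constant on the zero section, which contains all the zeros, so it does not change the support.
Identifying the domain with its image under $j$, we obtain a flat cycle $c_j$ equivalent to $c$.

We claim that $[c_j]\in h^\flat$ is independent of the tube.
Two tubes around the same embedding $e$ are isotopic rel $C$ after identifying their bundles $\nu$, and an isotopy gives a flat homotopy.
Now consider tubes around embeddings $e_0:C\to V_0$ and $e_1:C\to V_1$.
Flat stabilization replaces them by tubes around $(e_0,0)$ and $(0,e_1)$ in $V_0\oplus V_1$.
These are joined by the embeddings $((1-t)e_0,te_1)$, all of which lift $f$, and a family of tubes around this path gives a flat homotopy.
This proves the claim.

The class $[c_j]$ is unchanged by a homotopy of $c$, since the construction of a tube works fiberwise over $[0,1]$.
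It is unchanged by stabilizing $c$ by a bundle $F$.
For a vector bundle over the total space of $F$ is pulled back from a bundle $\nu$ on $C$, so a tube for the stabilization is also a tube for $c$, with bundle $F\oplus\nu$, and the two give the same flat cycle.
Finally, if $c$ is flat we may take $\nu=0$ and $j$ the inclusion, so that $c_j=c$.
Hence $c\mapsto[c_j]$ is an inverse.
\end{proof}

Let $W=(X,A)^{-\xi}$ and $W'=(X,A')^{-\xi'}$ be complementary.
Choose collars $A\times[0,2]$ and $A'\times[0,2]$ in $X$, forming a product near the corner.
Let $\rho$ and $\rho'$ crush $A\times[0,1]$ to $A$ and $A'\times[0,1]$ to $A'$, respectively.
The \emph{fundamental cycle}
\begin{equation}
u:=(X^\circ,0,0,\rho,\rho')\in\langle W,W'\rangle
\end{equation}
has the stable isomorphism $TX=\xi\oplus\xi'$.
Its definition is symmetric in $W$ and $W'$.

\begin{theorem}\label{pd}
The map $u\cap{-}:h^\fS(W')\to h_\fS(W)$ is a bijection.
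\end{theorem}

\begin{proof}
The part of a cocycle $x$ on $W'$ lying over $O:=X^\circ$ has an orbifold as its domain, and there
\begin{equation}\label{tangent}
TC-E-\xi=V+\xi'-E.
\end{equation}
With the map $\rho\pi$ to $X$, it is a cycle $\Pi(x)$ on $W$.
Its support is compact because $x$ has compact support over $X-A'$ and $\rho$ sends a neighborhood of $A$ into $A$.
By the definition of the cap product, and since $\rho'$ is homotopic to the identity of $(X,A')$,
\begin{equation}\label{Pi}
u\cap x=\Pi(\rho'^*x)=\Pi(x).
\end{equation}

Put $L:=O-(A\times[0,1))$.
Then $\Pi$ is the composite
\begin{equation}
h^\fS(W')\to h^\flat\to h_\fS((O,O-L)^{-\xi})\xrightarrow{\rho_*}h_\fS(W),
\end{equation}
whose first arrow is restriction to $O$.
The middle arrow is bijective by Proposition \ref{flat}.
The last is bijective because $\rho:(O,O-L)\to(X,A)$ is a homotopy equivalence of pairs: an inverse pushes $X$ inward along both collars, taking $A\times[0,1]$ into $A^\circ\times(0,1)$.

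For the first arrow, let $r:X-A'\to L$ be the retraction which crushes $A^\circ\times[0,1]$ to $A^\circ\times\{1\}$.
It is joined to the identity by a proper homotopy rel $L$ which preserves $O$.
A flat cycle has compact support over $L$, so by \eqref{tangent} its pullback under $r$ is a cocycle on $W'$.
The homotopy shows that this is inverse to restriction.
\end{proof}

\section{Stable maps and homotopical cobordism}

We now identify the sets $h^\fS(W)$.

\subsection{Strict cocycles}

Let $F$ and $E$ be vector bundles on $C$.
A \emph{strict} structure on $(F,E)$ is the following.
\begin{itemize}
\item For $\fr$: an isomorphism $E\to F$.
\item For $\cst$: an embedding $E\to F\oplus\uR^k$, with $k$ allowed to increase.
\item For $\der$: an embedding $E\to F\oplus F$.
\item For $Z$: a map $g:C\to Y$ and an isomorphism $E\oplus g^*\zeta\to F$.
\end{itemize}
In the two middle cases we require $E$ and $F$ to have equal rank.
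Adding $\id_V$ (in the first copy, for $\der$) gives a strict structure on $(F\oplus V,E\oplus V)$.

The structures on $F-E$ are the direct limit over $V$ of the homotopy classes of strict structures on $(F\oplus V,E\oplus V)$, with $g$ held fixed.
For $\fr$ and $Z$ this is the definition of a stable isomorphism, and for $\cst$ it follows by taking the cokernel of the embedding.
For $\der$ we must see that the limit is a point when the ranks agree.
An embedding of $E$ into the second copy of $V$, together with $\id_V$ in the first, is a strict structure on $(F\oplus V,E\oplus V)$.
The stabilization of any strict structure on $(F,E)$ is linearly homotopic to it.
The same then applies with $(F\oplus V,E\oplus V)$ in place of $(F,E)$.

\begin{lemma}\label{strict}
For $W=(X,A)^{-\xi}$, the set $h^\fS(W)$ is the direct limit over $V\in\Vect(X)$ of the sets of homotopy classes of cocycles with bundle $V$.
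For unshifted $\fS$, the same holds for cocycles with a strict structure on $(V\oplus\xi,E)$.
\end{lemma}

\begin{proof}
We construct an inverse to the evident map from the direct limit.
Near the support of a cocycle, embed its bundle in a bundle on $X$ by Theorem \ref{enough}, and stabilize by the orthogonal complement.
Two such embeddings become homotopic after enlarging the bundle on $X$, so the result is well defined in the limit.
For the second assertion, stabilize further to make the structure strict.
By the preceding paragraph and Theorem \ref{enough}, a bundle on $X$ suffices for this, and two choices become homotopic after another such stabilization.
The construction applies equally to homotopies, is unaffected by stabilization, and may be taken to fix a cocycle which already has the required form.
\end{proof}

\begin{corollary}\label{thomiso}
The functor $h^\fS$ inverts Thom maps, so it descends to $\RepOrbSp^f$.
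\end{corollary}

\begin{proof}
Identify the open disk bundle of $V$ with $V$.
Every bundle on the disk bundle is pulled back from a bundle $V_1$ on $X$, and a cocycle on $W^{(V)}$ with bundle $V_1$ is the same as a cocycle on $W$ with bundle $V\oplus V_1$.
As $V_1\mapsto V\oplus V_1$ is cofinal, Lemma \ref{strict} gives a bijection $\tau:h^\fS(W^{(V)})\to h^\fS(W)$.
The composite $\tau t_V^*$ is stabilization by $V$, which is the identity.
\end{proof}

\subsection{Stable maps}

\begin{proposition}\label{hom}
The map $\Hom(W,Z)\to h^Z(W)$ given by $\varphi\mapsto\varphi^*1_Z$ is a bijection, natural in $W$ and $Z\in\Rel$.
\end{proposition}

\begin{proof}
A strict cocycle $x$ with bundle $V$ gives a relative map $\hat x:W^{(V)}\to Z$ with $\varphi=g$ and $(Q,\sigma)=(E,s)$.
Here $U$ is a relatively compact neighborhood of the support and $A^+$ is the complement of a smaller one, so that \eqref{eps} holds by compactness.
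Stabilizing $x$ precomposes $\hat x$ with a Thom map.
By Lemma \ref{strict}, the formula $\Phi(x):=\hat x\,t_V^{-1}$ therefore defines a map $\Phi:h^Z(W)\to\Hom(W,Z)$, which is evidently natural in $Z$.

It is also natural in $W$.
Given a relative map $\varphi:W_1\to W$, choose a bundle $V_1$ on $X_1$ which contains $\varphi^*V$ over the (shrunken) domain of $\varphi$.
Lift $\varphi$ to a relative map $\tilde\varphi:W_1^{(V_1)}\to W^{(V)}$ by projecting $V_1$ to $\varphi^*V$ and adding the complementary component to the section.
(To ensure \eqref{eps}, double the projection and retract radially to the disk.)
Then $t_V\tilde\varphi=\varphi t_{V_1}$, and $\hat x\tilde\varphi$ is the relative map of a strict representative of $\varphi^*x$.
So $\Phi(\varphi^*x)=\Phi(x)\varphi$.

This identity passes to inverses of Thom maps, hence holds for all stable $\varphi$.
Since $\Phi(1_Z)=\id$, we get $\Phi(\varphi^*1_Z)=\varphi$.
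Conversely, the homotopy $\rho_tg$ shows that $\tau(\hat x^*1_Z)=x$, which says that $\Phi(x)^*1_Z=x$.
\end{proof}

\subsection{Global Thom spectra}

For an inner product space $F$, the spaces $\SSS(F)$, $\mO(F)$, and $\MO(F)$ are the Thom spaces of the tautological bundles over the Grassmannians of $(\dim F)$-planes in $F$, in $F\oplus\RR^\infty$, and in $F\oplus F$ \cite[\S 6]{schwede}.
The structure maps add the new directions in the first copy of $F$.
Let $\EE$ be one of these spectra and $W=(X,A)^{-\xi}$.
The group $\EE^0(W)$ is the direct limit over $V\in\Vect(X)$ of homotopy classes of fiberwise based maps $S^V\to\EE(V\oplus\xi)$ over $X$ which are constant over a neighborhood of $A$.
Relative maps act by pulling back and adding $\sigma$, and $\EE^{-n}(W):=\EE^0(\Sigma^nW)$.

\begin{proposition}\label{spectra}
For $(\EE,\fS)=(\SSS,\fr)$, $(\mO,\cst)$, and $(\MO,\der)$, there is a natural bijection $\EE^{-n}(W)=h^{\fS[n]}(W)$.
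\end{proposition}

\begin{proof}
We have $h^{\fS[n]}(W)=h^\fS(\Sigma^nW)$, by definition if $n\leq0$ and by Corollary \ref{thomiso} with $V=\uR^n$ if $n>0$.
So let $n=0$.
On the open set $C\subseteq V$ where a based map avoids the basepoint, it is precisely a subbundle $E$ as in the definition of a strict structure, with a section $s$.
The zero set of $s$ is compact, so this is a strict cocycle.
Conversely, given a strict cocycle, choose a compactly supported $\mu:C\to[0,1]$ equal to $1$ near $s^{-1}(0)$, and extend $s/\mu$ by the basepoint.
Both constructions apply to homotopies, and the sections $s/(1-t+t\mu)$ show that they are inverse up to homotopy.
The first commutes with stabilization and with relative maps.
Now apply Lemma \ref{strict}.
\end{proof}

\section{Orbifold bordism}

We next identify the sets $h_\fS(W)$.

\subsection{Derived bordism}

A \emph{derived orbifold} over $W=(X,A)^{-\xi}$ is a tuple $(C,E,s,f,\theta)$ like a cycle, except that $C$ may have boundary, $s$ is smooth with compact zero set, and $\partial C\subseteq f^{-1}(A)$.
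For $\fS=Z$ the last condition is $\partial C\subseteq f^{-1}(A)\cup g^{-1}(B)$.
A bordism is such an object of one dimension more, with corners, whose boundary consists of the two ends and a part satisfying this condition.
Let $\Omega^\fS(W)$ be the set of derived orbifolds modulo bordism, stabilization, and restriction to neighborhoods of the zero set.
Relative maps act by \eqref{push}, followed by a cut (defined below) to restore compactness.

The groups $\Omega_n^\fr(W)$, $\Omega_n(W)$, and $\Omega_n^\der(W)$ are by definition $\Omega^\fS(W)$ for $\fS=\fr[n]$, $\cst[n]$, and $\der[n]$ \cite[\S 5]{pardon}.
We check in Proposition \ref{ordinary} that the middle one extends ordinary orbifold bordism.

\begin{lemma}\label{cut}
There is a natural bijection $\Omega^\fS(W)=h_\fS(W)$.
\end{lemma}

\begin{proof}
Given a derived orbifold, compose $f$ (and $g$) with $\rho$, attach an open collar to $\partial C$, and extend all data constantly over it.
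This gives a cycle, compatibly with restriction and stabilization.
Given a bordism, do the same along the part of its boundary other than the ends, and then attach collars to the ends.
We obtain an orbifold $\hat C$ with a smooth function $t$ whose levels $t=0$ and $t=1$ are copies of the two cycles, near which all data are products, and such that $t^{-1}[0,1]$ is the region between them.
The charts $(\hat C,E\oplus\uR,s\oplus(t-c))$ for $0\leq c\leq1$ form a homotopy of cycles.
Its ends restrict to the stabilizations by $\uR$ of the two given cycles.
So we have a map $\Omega^\fS(W)\to h_\fS(W)$.

Conversely, given a cycle, make $s$ smooth by a fine perturbation.
Choose a closed codimension zero suborbifold with boundary which meets $s^{-1}(0)$ compactly and contains the support in its interior; a regular sublevel set of a proper function will do.
Delete from its boundary the closed set $\overline{f^{-1}(X-A)}\cap|\theta|$, which contains no zeros there.
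The result is a derived orbifold, which we call a \emph{cut} of the cycle.
A homotopy which is stationary near its ends can be cut with prescribed choices at the ends, giving a bordism.
The class of a cut is thus independent of choices and invariant under homotopy.
It is invariant under stabilization, since the stabilization of a cut is a cut.

A cut agrees with the original cycle near the support, and cutting an attached collar at a fixed level returns the original derived orbifold with a longer collar.
Together with the homotopy $\rho_t$, this shows that the two maps are inverse.
\end{proof}

\subsection{Wasserman's theorem}

The \emph{moving part} of a representation of a finite group is the sum of its nontrivial isotypic pieces.
Let $E$ be a vector bundle over an orbifold $C$ with isotropy groups of bounded order, and let $\alpha:TC\to E$ be a smooth bundle map which is surjective on moving parts at every point.
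A zero $p$ of a smooth section $s$ is \emph{good} iff $ds_p$ is surjective and $(1-t)ds_p+t\alpha_p$ is surjective on moving parts for all $t\in[0,1]$.

\begin{lemma}\label{wass}
Suppose all zeros of $s$ in a closed set $T$ are good.
Then $s$ has arbitrarily fine perturbations, equal to $s$ near $T$, all of whose zeros are good.
\end{lemma}

\begin{proof}
Goodness is open in the zero set.
Indeed, in a chart around $p$, a nearby point has isotropy group $H\leq G_p$, and the $H$-moving part of $E_p$ lies in its $G_p$-moving part.

We argue by descending induction on $m$, assuming that $T$ contains all points with isotropy of order $>m$.
Let $S$ be the suborbifold of points with isotropy of order exactly $m$.
It suffices to make the zeros on $S$ good, since we may then replace $T$ by the closed set $T\cup S$.
Choose a smooth $\chi:C\to[0,1]$ which vanishes near $T$ and such that all zeros in the support of $1-\chi$ are good.

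Along $S$, both $E$ and $TC$ split into fixed and moving parts, and the fixed part of $TC$ is $TS$.
The restriction $s|_S$ is a section of the fixed part of $E$, which is an ordinary vector bundle over the coarse space of $S$, a manifold.
By ordinary transversality, a fine perturbation of $s$ away from the support of $1-\chi$ makes $s|_S$ transverse.
Next, add a section which vanishes on $S$ and near $T$, and whose derivative normal to $S$ is $\chi\cdot(\alpha-\nabla s)$ for some connection $\nabla$.
Cutting it off close to $S$ makes it as fine as we like.

At a zero on $S$, the new derivative is surjective on fixed parts and equals $(1-\chi)ds+\chi\alpha$ on moving parts.
Either $\chi=1$ there, or the zero was already good and the new segment to $\alpha$ is part of the old one.
In both cases the zero is good.
\end{proof}

\begin{proposition}\label{ordinary}
For a finite pair $(X,A)$, the set $h_{\cst[n]}(X,A)$ is the bordism group of compact $n$-dimensional orbifolds with boundary $(N,\partial N)\to(X,A)$.
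The class of $N$ is given by the chart $(N,0,0)$ with the structure $F=TN$.
\end{proposition}

\begin{proof}
After stabilizing a cycle, its structure is given by a smooth surjection $\beta:TC\oplus\uR^k\to E$, with $F=\ker\beta$.
This $\beta$ is unique up to homotopy, further stabilization, and increasing $k$.
The map $\alpha:=\beta|_{TC}$ is surjective on moving parts.
By Lemma \ref{wass} we may arrange that all zeros are good.
Then $N:=s^{-1}(0)$ is an $n$-dimensional orbifold, and we assign to the cycle a cut of $(N,0,0)$, which is a compact orbifold with boundary over $(X,A)$.

Goodness and $N$ are unaffected by stabilizing or increasing $k$.
Given a homotopy of cycles with surjections $\beta$ whose ends are good, make it stationary near the ends, extend $\alpha$ by zero in the direction of the interval, and apply Lemma \ref{wass} rel ends.
A cut of the resulting zero set is a bordism.
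Our assignment is therefore well defined on $h_{\cst[n]}(X,A)$, and it returns a compact orbifold to itself.

It remains to see that a cycle with good zeros is equivalent to $(N,0,0)$ with the structure $TN$.
On a tubular neighborhood of $N$, deform $s$ through $s(tv)/t$ to its linearization and $f$ through $f(tv)$ to $f\circ\pr$.
The cycle becomes a stabilization of $(N,0,0)$.
Its structure is given by the surjection $\beta|_N$, whereas the structure $TN$ is given by the surjection $ds$.
Each map $(1-t)\beta+t\,ds$ is onto the moving parts, and every invariant vector in a fiber of $E$ extends to a section.
By compactness there is thus a map $\gamma:\uR^\ell\to E$ such that $((1-t)\beta+t\,ds,\gamma)$ is surjective near the support for all $t$.
Then $(\beta,0)\simeq(\beta,\gamma)\simeq(ds,\gamma)\simeq(ds,0)$ through surjections $TC\oplus\uR^{k+\ell}\to E$, so the two structures agree.
\end{proof}

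\section{Duality and the Pontryagin--Thom isomorphism}

\begin{proof}[Proof of Theorems \ref{duality} and \ref{pairing}]
Let $W$ and $W'$ be complementary.
Proposition \ref{hom} and Theorem \ref{pd} give a bijection
\begin{equation}\label{represent}
\Hom(W',Z)=h^Z(W')\xrightarrow{u\cap{-}}\langle W,Z\rangle,
\end{equation}
which by \eqref{cap} is natural in $Z\in\Rel$ and sends $\id_{W'}$ to $u$.
In particular $\langle W,-\rangle$ inverts Thom maps.
Every object of $\Rel$ is isomorphic to such a $W$, so by \eqref{symmetry} the pairing descends to $\RepOrbSp^f$ in both variables.
Now \eqref{represent} says that $(W',u)$ represents $\langle W,-\rangle$.
As $u$ is symmetric, $(W,u)$ also represents $\langle-,W'\rangle$.

For each object $W$, choose an isomorphism in $\Rel$ with an object having a complement.
Let $DW$ be that complement and $u_W\in\langle W,DW\rangle$ the class of the fundamental cycle.
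By Yoneda's lemma, $D$ is a contravariant functor, independent of the choices up to canonical isomorphism, and Theorem \ref{pairing} holds.
Explicitly, the dual of $\varphi:W\to W_1$ is characterized by
\begin{equation}\label{dualmap}
\varphi_*u_W=(D\varphi)_*u_{W_1}\in\langle W_1,DW\rangle.
\end{equation}
Both $W$ and $DDW$ represent $\langle DW,-\rangle$, so they are canonically isomorphic.
This isomorphism is natural because \eqref{dualmap} is symmetric in $\varphi$ and $D\varphi$.
Thus $D$ is an involution.

\emph{Property (1).}
Replace $X$ by the disk bundle of $\xi$, and $A$ by its inverse image.
This is a homotopy equivalence of pairs.
The new tangent bundle is $\xi\oplus TX$, and the complement is $((X,A')^\xi)^{-TX}=(X,A')^{\xi-TX}$.

\emph{Property (2).}
Let $\iota:(X,A)\hookrightarrow(Y,B)$ be an embedding with normal bundle $\nu$.
For use below we allow compatible splittings $TX=\xi\oplus\xi'$ and $TY=\xi\oplus\zeta'$, so that $\zeta'|_X=\xi'\oplus\nu$; property (2) is the case $\xi=0$.
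Let $j:\nu\to Y-B'$ be a tubular neighborhood of $X-A'$.
The desuspended collapse map $c:(Y,B')^{-\zeta'}\to(X,A')^{-\xi'}$ is represented by the cocycle with $V=0$, chart $(j(\nu),\nu,\id_\nu)$, and $g=\rho_X'\circ\pr$.

By \eqref{represent} and \eqref{Pi}, we have $c_*u_Y=\Pi(c)$.
This cycle has the same chart and structure as the stabilization of $\iota_*u_X$ by $\nu$.
Their maps to $Y$ are $\rho_Yj$ and $\iota\rho_X\pr$, and we connect these by
\begin{equation}
\rho_Yj\simeq\rho_Y\iota\pr\simeq\rho_Y\iota\rho_X\pr\simeq\iota\rho_X\pr,
\end{equation}
first shrinking the fibers of $\nu$ and then using the homotopies $\rho_t$.
Throughout, a neighborhood of $A^\circ$ is mapped into $B$, so the support stays compact.
Hence $\iota_*u_X=c_*u_Y$.
By \eqref{dualmap}, $\iota$ and $c$ are dual to each other.

\emph{Cofiber sequences.}
Apply Lemma \ref{model} to the triple $A\subseteq A\cup Y\subseteq X$ in \eqref{cofiber}.
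Write $M_{ij}:=M_j-M_i^\circ$ and $TM_2=\xi\oplus\xi'$.
By excision, \eqref{cofiber} is isomorphic to
\begin{equation}
(M_{01},\partial M_0)^{-\xi}\to(M_{02},\partial M_0)^{-\xi}\to(M_{12},\partial M_1)^{-\xi}.
\end{equation}
The first map is an embedding, and the second is the collapse map of the embedding $(M_{12},\partial M_2)\hookrightarrow(M_{02},\partial M_2)$.
By what we just proved, the dual sequence is
\begin{equation}
(M_{12},\partial M_2)^{-\xi'}\to(M_{02},\partial M_2)^{-\xi'}\to(M_{01},\partial M_1)^{-\xi'},
\end{equation}
again an embedding followed by a collapse.
By excision, it is the cofiber sequence of the triple $\partial M_2\subseteq M_{12}\subseteq M_{02}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pt}]
By Theorem \ref{pd}, the map
\begin{equation}\label{ptmap}
u_W\cap{-}:h^\fS(DW)\to h_\fS(W)
\end{equation}
is a bijection for every $W$ and $\fS$.
The identity $\psi_*b\cap x=b\cap\psi^*x$ of \eqref{cap} passes to inverses of Thom maps, so it holds for all stable $\psi$.
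For a relative map $\varphi:W\to W_1$, equations \eqref{cap} and \eqref{dualmap} then give
\begin{equation}
\varphi_*(u_W\cap x)=\varphi_*u_W\cap x=(D\varphi)_*u_{W_1}\cap x=u_{W_1}\cap(D\varphi)^*x.
\end{equation}
So \eqref{ptmap} is natural on $\Rel$.
Its source inverts Thom maps, hence so does its target, and \eqref{ptmap} is a natural bijection on $\RepOrbSp^f$.

Take $\fS=\fr[n]$, $\cst[n]$, $\der[n]$.
By Proposition \ref{spectra}, the source is $\SSS_n(W)$, $\mO_n(W)$, $\MO_n(W)$, respectively.
By Lemma \ref{cut}, the target is $\Omega_n^\fr(W)$, $\Omega_n(W)$, $\Omega_n^\der(W)$.
The bijection is additive: a sum in cohomology is represented by the union of two cocycles separated along a trivial summand of $V$, and the cap product takes this to a disjoint union.
The last assertion of the theorem is Proposition \ref{ordinary}.
\end{proof}

\begin{remark}
Representability of $g$ is not used in Theorem \ref{pd}, Proposition \ref{hom}, or Lemma \ref{cut}.
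Allowing arbitrary $g$, and arbitrary relative maps in Proposition \ref{hom}, the same proofs identify the morphisms $DW\to Z$ in Pardon's category $\OrbSp^f$ with bordism classes in which only $f$ has to be representable.
This is the remaining case of \cite[Theorem 1.7]{pardon}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{atiyah}
M.~F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem{bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{brinklenz}
E. Brink and T. Lenz, \emph{Global $\infty$-categories and global Thom spectra}, arXiv:2608.28504.

\bibitem{brockerhook}
T. Br\"ocker and E.~C. Hook, \emph{Stable equivariant bordism}, Math. Z. \textbf{129} (1972), 269--277.

\bibitem{cnossen}
B. Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory}, arXiv:2303.00736.

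\bibitem{connesskandalis}
A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

\bibitem{tomdieck}
T. tom Dieck, \emph{Bordism of $G$-manifolds and integrality theorems}, Topology \textbf{9} (1970), 345--358.

\bibitem{emersonmeyer}
H. Emerson and R. Meyer, \emph{Bivariant $K$-theory via correspondences}, Adv. Math. \textbf{225} (2010), 2883--2919; arXiv:0812.4949.

\bibitem{illman}
S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem{jakob}
M. Jakob, \emph{A bordism-type description of homology}, Manuscripta Math. \textbf{96} (1998), 67--80.

\bibitem{enough}
J. Pardon, \emph{Enough vector bundles on orbispaces}, Compos. Math. \textbf{158} (2022), 2046--2081; arXiv:1906.05816.

\bibitem{pardon}
J. Pardon, \emph{Orbifold bordism and duality for finite orbispectra}, Geom. Topol. \textbf{27} (2023), 1747--1844. Numbering follows arXiv:2006.12702, version dated August 16, 2021.

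\bibitem{pontryagin}
L.~S. Pontryagin, \emph{Smooth manifolds and their applications in homotopy theory}, Amer. Math. Soc. Transl. Ser. 2, \textbf{11} (1959), 1--114.

\bibitem{schwede}
S. Schwede, \emph{Global homotopy theory}, New Mathematical Monographs 34, Cambridge University Press, 2018.

\bibitem{thom}
R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{wasserman}
A.~G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

\end{thebibliography}

\end{document}
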